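\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
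\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\bLambda}{\boldsymbol{\Lambda}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\newcommand{\hbbeta}{\widehat{\bbeta}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Normal}{\mathsf{N}}
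\newcommand{\cov}{\mathsf{p}}
\newcommand{\loo}{\mathrm{loo}}
\newcommand{\nrm}{\mathrm{norm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Exc}{Exc}

\title{Least Bias and Shortest Confidence Intervals\\
for the Ordinary Least Squares Interpolator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When least squares interpolates the data, no residuals remain from which to estimate the noise variance. Shen, Song, Ding and Sekhon showed that leave-one-out residuals give an estimator that is conservative in expectation. We determine how much conservatism is necessary, for every fixed design. Under their assumptions, we find the smallest worst-case bias of any conservative estimator and the unique estimator attaining it. Under Gaussian noise, we then study confidence intervals that are valid for all coefficients and all noise levels. We show that (i) nothing is lost by centering at the interpolator; (ii) when length is averaged over a Gaussian signal, an explicit interval is exactly the shortest, in every finite sample; and (iii) over a ball of signals, the minimax excess over the known-variance length is given by an explicit convex program, up to constants always and with the sharp constant when the excess is small. This gives a necessary and sufficient condition for inference under interpolation to be as precise as with known variance. Adaptation to an unknown signal size is possible within any fixed tolerance, and we prove that the tolerance cannot be removed.
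\end{abstract}

\noindent\textbf{Keywords:} conservative variance estimation; Gauss--Markov theorem; honest confidence interval; minimax length.

\section{Introduction}

\subsection{Inference with the ordinary least squares interpolator}

Given covariates $\bX\in\RR^{n\times p}$ and responses $\by\in\RR^n$, the minimum-norm ordinary least squares (OLS) solution $\hbbeta=\bX^\dagger\by$ fits the data exactly whenever $\bX$ has full row rank. Its prediction risk has been studied in depth \citep{bartlett,hastie}. Inference raises a separate difficulty, because the usual variance estimator is built from residuals that are now zero.

\citet{shen} address this difficulty with the vector $\widetilde\beps$ of leave-one-out residuals. With $\bG=(\bX\bX^\top)^{-1}$, their Theorem~5.7 states that in the homoskedastic Gauss--Markov model,
\begin{equation}\label{eq:loo}
\hsigma^2_{\loo}=\frac{\|\widetilde\beps\|_2^2}{\|\diag(\bG)^{-1}\bG\|_{\mathrm F}^2}
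\quad\text{satisfies}\quad
\E[\hsigma^2_{\loo}]=\sigma^2+\frac{\|\E\widetilde\beps\|_2^2}{\|\diag(\bG)^{-1}\bG\|_{\mathrm F}^2}.
\end{equation}
\citet{yang} obtain formulas of the same kind under partial regularization. These results do not say whether the bias can be reduced, whether the resulting intervals cover, or how short a valid interval can be. Consistent estimators of $\sigma^2$ are available when $p>n$ if one averages over a suitable random design \citep{dicker,janson,verzelen} or restricts the signal \citep{liu}. We keep the setting of \eqref{eq:loo}, in which the design is fixed and validity is required for every coefficient vector.

\subsection{Contributions}

Our lower bounds apply to all procedures, including those that are not based on quadratic forms. Table~\ref{tab:summary} lists the main results.

\medskip\noindent\textit{Variance estimation.}
Section~\ref{sec:bias} sharpens \eqref{eq:loo} under the same assumptions. The least possible worst-case bias over $\|\bbeta\|_2\le R$ is $R^2/\tr\bG$. Only $\|\hbbeta\|_2^2/\tr\bG$ attains it for all radii and error laws. The worst-case bias in \eqref{eq:loo} can be larger by an unbounded factor.

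\medskip\noindent\textit{Confidence intervals.}
Sections~\ref{sec:ci} and~\ref{sec:minimax} replace conservatism in expectation by finite-sample coverage. They treat the classical and high-dimensional regimes together.
\begin{enumerate}[label=(\alph*)]
\item \textit{Centering.} Every valid confidence set can be replaced by a valid interval that is centered at the OLS estimate and is no longer, in the worst case over the target value.
\item \textit{The shortest interval.} For every design and every centered Gaussian distribution of signals, we find the valid interval of least average length.
\item \textit{The minimax length.} For a ball of fixed signals, we determine the cost of not knowing $\sigma$ from the spectrum of the design, and characterize when that cost vanishes.
\item \textit{Adaptation.} A single interval comes within any prescribed tolerance of the known-variance length at all radii where the cost is small. The same statement with vanishing tolerance is false.
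\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Overview of the main results.}\label{tab:summary}
\begin{tabular}{llll}
\toprule
Result & Noise & Question & Answer\\
\midrule
Theorem~\ref{thm:bias} & Gauss--Markov & Least worst-case bias & Exact, with a unique estimator\\
Theorem~\ref{thm:center} & Gaussian & Best center of an interval & The OLS estimate\\
Theorem~\ref{thm:exact} & Gaussian & Least average length & Exact in finite samples\\
Theorem~\ref{thm:minimax} & Gaussian & Least worst-case length & Order always; sharp in two regimes\\
Theorem~\ref{thm:adapt} & Gaussian & Unknown signal size & Adaptation up to a fixed tolerance\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}[Origins of the arguments]
Disguising a random signal as noise is the device of \citet{lehmannstein}. The coverage argument in Proposition~\ref{prop:cover} is standard for saturated factorial designs \citep{voss,kinateder,wangvoss}, and we claim no novelty for it. Theorem~\ref{thm:center} uses Hunt--Stein averaging \citep{tsh}, and Theorem~\ref{thm:minimax} uses a shrunken Gaussian prior as in \citet{pinsker}. The closest analogues of our optimality results that we know concern autocorrelated time series. There, \citet{dou} derives finite-sample optimal tests from a least favorable spectrum, and \citet{lazarus} obtain a higher-order size--power tradeoff within a class of variance estimators.
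\end{remark}

\subsection{Notation}

Fix $\alpha\in(0,1)$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $\Psi=2\Phi-1$ and $z=\Psi^{-1}(1-\alpha)$. The vector $\bxi$ has independent standard normal entries. For a symmetric matrix $\bM$, we obtain $\bM_+$ by setting its negative eigenvalues to zero. The probability simplex in $\RR^d$ is $\cS_d$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\alpha$ and may change from line to line.

\section{Conservative variance estimation}\label{sec:bias}

\subsection{Setting}

\begin{assumption}\label{ass:gm}
We observe $\by=\bX\bbeta+\beps$, where $\bX$ and $\bbeta$ are fixed, $\E\beps=\bzero$, and $\Cov(\beps)=\sigma^2\bI_n$ with $\sigma>0$.
\end{assumption}

The identifiable part of $\bbeta$ is $\bbeta^*=\bX^\dagger\bX\bbeta$. Call a measurable function $V(\by)$ \emph{conservative} if $\E V\ge\sigma^2$ for every $\bbeta$, every $\sigma$ and every error law allowed by Assumption~\ref{ass:gm}. The estimator in \eqref{eq:loo} is conservative.

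\subsection{The least possible bias}

In the classical regime the residual mean square is unbiased, so the least possible bias is zero. Under interpolation it is positive.

\begin{theorem}[Least bias]\label{thm:bias}
Let Assumption~\ref{ass:gm} hold and let $\rank(\bX)=n$.
\begin{enumerate}[label=(\alph*)]
\item For every conservative $V$, every error law and every $R>0$,
\begin{equation}\label{eq:biasbound}
\sup_{\|\bbeta\|_2\le R}\E V-\sigma^2\ \ge\ \frac{R^2}{\tr\bG}.
\end{equation}
\item The estimator $\hsigma^2_{\nrm}=\|\hbbeta\|_2^2/\tr\bG$ satisfies $\E[\hsigma^2_{\nrm}]=\sigma^2+\|\bbeta^*\|_2^2/\tr\bG$.
\item No other conservative estimator attains equality in \eqref{eq:biasbound} for all $R$ and all error laws.
\end{enumerate}
\end{theorem}

The estimator $\hsigma^2_{\nrm}$ is the zero-penalty limit of the ridge-based estimator of \citet{liu}; the content of the theorem is its optimality and uniqueness. To compare with \eqref{eq:loo}, take $\bX=\diag(1,M)$ with $M\ge1$. Then $\hsigma^2_{\loo}=\|\by\|_2^2/2$ has worst-case bias $M^2R^2/2$, whereas the optimum is below $R^2$.

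Small bias is not enough for inference. In this example $\hsigma^2_{\nrm}$ rests on essentially one observation when $M$ is large, and a valid interval must allow for that. We therefore turn to the length of the interval itself.

\section{Honest confidence intervals}\label{sec:ci}

\subsection{Setting}

From now on $n\ge2$ and $\bX$ has any rank. Except in Proposition~\ref{prop:nongauss}, we assume the following.

\begin{assumption}\label{ass:normal}
Assumption~\ref{ass:gm} holds with $\beps\sim\Normal(\bzero,\sigma^2\bI_n)$.
\end{assumption}

\noindent\textit{The target.}
We want to cover $\theta=\bv^\top\bbeta^*$, which equals $\bv^\top\bbeta$ when $\bv$ lies in the row space of $\bX$. Its OLS estimate is $\htheta=\bv^\top\hbbeta=\bu^\top\by$, where $\bu=(\bX^\dagger)^\top\bv$. We assume $\bu\ne\bzero$ and scale $\bv$ so that $\|\bu\|_2=1$.

Let $d=n-1$, and choose an orthonormal basis $\bQ=[\bq_1,\dots,\bq_d]$ of $\bu^\perp$ such that
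\[
\bQ^\top\bX\bX^\top\bQ=\bLambda=\diag(\lambda_1,\dots,\lambda_d),\qquad 0\le\lambda_1\le\dots\le\lambda_d.
\]
Since $\bu$ lies in the column space of $\bX$, exactly $n-\rank(\bX)$ of the $\lambda_j$ vanish. Put $\bw=\bQ^\top\by$ and $\bfeta=\bQ^\top\bX\bbeta$. The data are equivalent to the independent pair
\[
\htheta\sim\Normal(\theta,\sigma^2),\qquad \bw\sim\Normal(\bfeta,\sigma^2\bI_d).
\]
The vectors $\bX^\top\bq_j$ are orthogonal with squared norms $\lambda_j$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_j a_j\eta_j^2\le\|\bbeta\|_2^2\,\max_j\lambda_ja_j\qquad(\ba\in\cS_d).
\end{equation}
The vector $\bb=\bX^\dagger\bu$ satisfies $\bX\bb=\bu$. Replacing $\bbeta$ by $\bbeta+s\bb$ thus adds $s$ to $\theta$ and leaves $\bfeta$ unchanged.

\medskip\noindent\textit{The criterion.}
A confidence set $\cC\subseteq\RR$ may be randomized, and is assumed jointly measurable. It is \emph{honest} if $\PP_{\bbeta,\sigma}(\theta\in\cC)\ge1-\alpha$ for all $\bbeta\in\RR^p$ and $\sigma>0$. With $|\cC|$ denoting Lebesgue measure, its length under a distribution $\Pi$ of signals is
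\begin{equation}\label{eq:len}
\Len(\cC;\Pi,\sigma)=\sup_{s\in\RR}\int\E_{\bbeta+s\bb,\sigma}|\cC|\,d\Pi(\bbeta).
\end{equation}
For a point mass we write $\Len(\cC;\bbeta,\sigma)$. The distribution $\Pi$ is used only to measure length and plays no part in coverage. The supremum requires the set to be short whatever the value of the target. Without it, one can gain at a favored value of $\theta$ at the expense of others \citep{pratt}; Proposition~\ref{prop:noshift} treats that variant. Our benchmark is the length $2z\sigma$ of the known-variance interval.

\subsection{Exact coverage}

For a $d\times d$ matrix $\bA\succeq\bzero$, define
\[
\cC_{\bA}=\big[\htheta\pm(\bw^\top\bA\bw)^{1/2}\big],\qquad
\cov(\bA)=\E\,\Psi\big\{(\bxi^\top\bA\bxi)^{1/2}\big\}.
\]

\begin{proposition}\label{prop:cover}
The coverage of $\cC_{\bA}$ is at least $\cov(\bA)$ for all $(\bbeta,\sigma)$, with equality at $\bbeta=\bzero$.
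\end{proposition}

\begin{proof}
By independence, any interval $[\htheta\pm H(\bw)]$ has coverage $\E\Psi\{H(\bw)/\sigma\}$. Diagonalize $\bA$, and use that $|\xi_j+m|$ is stochastically at least $|\xi_j|$ for every $m$.
\end{proof}

For weights $\ba\in\cS_d$, let $\hsigma_{\ba}^2=\sum_ja_jw_j^2$, and let $t(\ba)>0$ solve $\cov\{t^2\diag(\ba)\}=1-\alpha$. Then
\[
\cC(\ba)=\big[\htheta\pm t(\ba)\,\hsigma_{\ba}\big]
\]
is honest. Concavity of $x\mapsto\Psi(t\sqrt x)$ gives $\E\Psi(t|\xi_1|)\le\cov\{t^2\diag(\ba)\}\le\Psi(t)$. Hence
\begin{equation}\label{eq:trange}
z\le t(\ba)\le t_1,
\end{equation}
where $t_k$ is the upper $\alpha/2$ quantile of Student's distribution with $k$ degrees of freedom.

\begin{remark}[Calibrating the leave-one-out estimator]
Write $\hsigma^2_{\loo}=\by^\top\bM\by$ with $\bM\succ\bzero$. Then $\hsigma^2_{\loo}\ge\min_s(\by-s\bu)^\top\bM(\by-s\bu)=\bw^\top\bA\bw$ for some $\bA\succ\bzero$. So $[\htheta\pm t\hsigma_{\loo}]$ is honest when $t$ solves $\cov(t^2\bA)=1-\alpha$.
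\end{remark}

\subsection{A Gauss--Markov theorem for intervals}

The next result shows that the OLS estimate is an optimal center. The competing set need not be linear, unbiased or an interval.

\begin{theorem}[Centering]\label{thm:center}
For every honest $\cC$ there is a measurable $H:\RR^d\to[0,\infty]$ such that $[\htheta\pm H(\bw)]$ is honest and, simultaneously for all $\Pi$ and $\sigma$,
\[
2\int\E_{\bbeta,\sigma}H(\bw)\,d\Pi(\bbeta)\le\Len(\cC;\Pi,\sigma).
\]
\end{theorem}

\subsection{The shortest interval}

It remains to choose $H$. For Gaussian signals the best choice is the square root of a quadratic form.

\begin{theorem}[Shortest honest interval]\label{thm:exact}
Let $\bOmega\succeq\bzero$ be a $p\times p$ matrix, and let $\bGamma=\bQ^\top\bX\bOmega\bX^\top\bQ$ have eigenvalues $\gamma_1,\dots,\gamma_d$. There is a unique $\kappa>1$ for which
\[
\bA_\kappa=\big\{\kappa(\bI_d+\bGamma)^{-1}-\bI_d\big\}_+
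\]
satisfies $\cov(\bA_\kappa)=1-\alpha$. For every $\sigma>0$, with $\Pi=\Normal(\bzero,\sigma^2\bOmega)$,
\begin{equation}\label{eq:exact}
\min_{\cC\ \mathrm{honest}}\Len(\cC;\Pi,\sigma)=\Len(\cC_{\bA_\kappa};\Pi,\sigma)
=2\sigma\,\E\Big\{\sum_{j=1}^d(\kappa-1-\gamma_j)_+\,\xi_j^2\Big\}^{1/2}.
\end{equation}
\end{theorem}

The interval does not depend on $\sigma$, yet it is optimal at each $\sigma$ separately. An honest procedure therefore gains nothing from a correct guess of the noise level. For an isotropic signal, $\bOmega=\tau^2\bI_p$, the squared half-length is
\[
\sum_j\Big(\frac{\kappa}{1+\tau^2\lambda_j}-1\Big)_+w_j^2 .
\]
This formula reads as follows in the two regimes.
\begin{enumerate}[label=(\alph*)]
\item \textit{Classical} $(\rank\bX=p<n)$. For all sufficiently large $\tau$, only the $n-p$ residual coordinates have positive weight, and we recover Student's interval.
\item \textit{High-dimensional} $(\rank\bX=n\le p)$. The directions with $\tau^2\lambda_j<\kappa-1$ take the place of the residuals. Weaker directions receive more weight, and the remaining directions are discarded.
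\end{enumerate}

\section{Worst-case signals}\label{sec:minimax}

\subsection{Setting}

We now return to fixed signals. For $R\ge0$, the minimax length relative to the benchmark is
\[
\cL(R)=\inf_{\cC\ \mathrm{honest}}\ \sup_{\|\bbeta\|_2\le R\sigma}\frac{\Len(\cC;\bbeta,\sigma)}{2z\sigma}.
\]
By rescaling, it does not depend on $\sigma$. Coverage is still required outside the ball. Define
\begin{equation}\label{eq:E}
\cE(R)=\min_{\ba\in\cS_d}\Big\{\frac{z^2}{2}\|\ba\|_2^2+R^2\max_j\lambda_ja_j\Big\}.
\end{equation}
The first term is the cost of having only $1/\|\ba\|_2^2$ effective degrees of freedom. The second is the worst-case relative bias of $\hsigma^2_{\ba}$. Minimizing first with the maximum held fixed shows that the solution has the form $a_j=\min(m_1,m_2/\lambda_j)$, read as $m_1$ when $\lambda_j=0$. Capped weights of this form also arise in minimax quadratic estimation of a variance \citep{buckley}.

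\subsection{The minimax length}

\begin{theorem}[Minimax length]\label{thm:minimax}
The following hold for every design, target and $R\ge0$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Any rank:}
\begin{equation}\label{eq:main}
c\,\cE(R)\le\cL(R)^2-1\le C\,\cE(R),\qquad
\big|\cL(R)^2-1-\cE(R)\big|\le C\,\cE(R)^{5/4}.
\end{equation}
The upper bounds are attained by $\cC(\ba)$, with $\ba$ the minimizer in \eqref{eq:E}.
\item \emph{High-dimensional} $(\rank\bX=n)$\emph{:} let $T=\sum_j\lambda_j^{-1}$, and let $\rho=\lambda_1T$ be the effective rank of $\bLambda^{-1}$. Then
\begin{equation}\label{eq:rho}
\max\big(c,\,1-C\rho^{-1/3}\big)\le\frac{\cL(R)}{(1+R^2/T)^{1/2}}\le1+\frac C\rho .
\end{equation}
The upper bound is attained for all $R$ at once by $\cC(\ba)$ with $a_j=1/(\lambda_jT)$.
\end{enumerate}
\end{theorem}

By part (a), along any sequence of designs, targets and radii, honest inference can asymptotically match the known-variance length if and only if $\cE(R)\to0$. In that case the least relative excess is $\{1+o(1)\}\cE(R)/2$.

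Part (b) gives an interval with no tuning parameter. It is minimax within a constant factor for every design and radius, and asymptotically minimax, uniformly in $R$, when $\rho\to\infty$. Its variance estimator is
\[
\hsigma_{\ba}^2=\frac{\bw^\top\bLambda^{-1}\bw}{T}=\frac1T\min_{s\in\RR}\|\hbbeta-s\bb\|_2^2,
\]
since both numerators equal $\min\{\|\bbeta'\|_2^2:\bQ^\top\bX\bbeta'=\bw\}$. This is the estimator of Theorem~\ref{thm:bias} with the target direction projected out. A numerator of this type also appears in \citet{yang}.

\subsection{Unknown signal size}

The optimal weights in part (a) use $R$. A wrong value affects length and never coverage. One would still like a single interval that matches the known-variance length whenever this is possible. Define
\[
\Exc(\cC;R)=\sup_{\sigma>0}\ \sup_{\|\bbeta\|_2\le R\sigma}\frac{\Len(\cC;\bbeta,\sigma)}{2z\sigma}-1 .
\]

\begin{theorem}[Adaptation and its limit]\label{thm:adapt}\
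\begin{enumerate}[label=(\alph*)]
\item For $1\le\nu\le d$, let $\ba$ minimize $\max_j\lambda_ja_j$ over $\{\ba\in\cS_d:\|\ba\|_2^2\le1/\nu\}$. Then $\Exc\{\cC(\ba);R\}\le C/\nu$ for every $R$ with $\cE(R)\le z^2/(2\nu)$.
\item Let $1\le k<d$, suppose $\lambda_{k+1}>0$, and put $R_k^2=4\sum_{j>k}\lambda_j^{-1}$. Every honest $\cC$ satisfies
\[
2^{k/2}\Exc(\cC;0)+\Exc(\cC;R_k)\ge c .
\]
\end{enumerate}
\end{theorem}

Part (b) shows that a tolerance is unavoidable in part (a). Take $\bX=\diag(1,1,2,\dots,d)$ with the first coefficient as target, so that $\lambda_j=j^2$ and $R_k^2\le4/k$. Equal weights on the first $\lceil\sqrt k\rceil$ coordinates give $\cE(R_k)\le Ck^{-1/2}$. Suppose honest sets $\cC_d$ have $\Exc(\cC_d;0)\to0$ as $d\to\infty$. If $k\to\infty$ slowly enough, then $\liminf\Exc(\cC_d;R_k)\ge c$, although $\cL(R_k)\to1$.

\subsection{Two variations}

First we drop the supremum over the target value from \eqref{eq:len}. The order of the length is then governed by the least bias in Theorem~\ref{thm:bias}.

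\begin{proposition}\label{prop:noshift}
If $\rank(\bX)=n$, then for all $R\ge0$ and $\sigma>0$,
\[
c\le\inf_{\cC\ \mathrm{honest}}\ \sup_{\|\bbeta\|_2\le R\sigma}\frac{\E_{\bbeta,\sigma}|\cC|}{\sigma(1+R^2/\tr\bG)^{1/2}}\le C .
\]
The upper bound is attained by $[\htheta\pm t\hsigma_{\nrm}]$, with $t$ depending only on $\alpha$.
\end{proposition}

Next we drop normality. The intervals $\cC(\ba)$ remain approximately valid, uniformly over all signals.

\begin{proposition}\label{prop:nongauss}
Let Assumption~\ref{ass:gm} hold with independent errors satisfying $\E\varepsilon_i^4\le K\sigma^4$. For all $\bbeta\in\RR^p$ and $\ba\in\cS_d$,
\begin{align*}
\PP\{\theta\in\cC(\ba)\}&\ge1-\alpha-CK\big(\|\bu\|_\infty+\|\ba\|_2^{1/2}\big),\\
\E|\cC(\ba)|&\le2t(\ba)\big(\sigma^2+\|\bbeta\|_2^2\max_j\lambda_ja_j\big)^{1/2}.
\end{align*}
\end{proposition}

\section{Two covariate models}

In the simulations of \citet{shen}, the estimator \eqref{eq:loo} is visibly biased for standard normal covariates and nearly unbiased for spiked covariates. Our results show that the two designs differ in what any procedure can achieve.

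\begin{example}[Standard normal model]
Let $\bX$ have independent standard normal entries, with $n/p\to\phi\in(0,1)$. By \citet{mp} and \citet{baiyin}, the spectrum of $\bX\bX^\top/p$ converges to the Marchenko--Pastur law, and its smallest eigenvalue converges to $(1-\sqrt\phi)^2$. Hence $\tr\bG\to\phi/(1-\phi)$ and $\|\bG\|_{\mathrm{op}}\to0$ in probability. By interlacing, $T$ has the same limit as $\tr\bG$, and $\rho\to\infty$. Theorem~\ref{thm:minimax}(b) gives
\[
\cL(R)^2\to1+R^2(1-\phi)/\phi .
\]
Conditionally on $\bX$, no honest method reaches the known-variance length over a ball of fixed positive radius. This is consistent with \citet{dicker} and \citet{janson}, whose guarantees average over $\bX$.
\end{example}

\begin{example}[Spiked model]
Let $\bX=\boldsymbol U\boldsymbol\Sigma^{1/2}$, where $\boldsymbol U$ has orthonormal rows and $\boldsymbol\Sigma-\sigma_x^2\bI_p$ is positive semidefinite of rank $k<d$. Every $\lambda_j$ is at least $\sigma_x^2$, and at least $d-k$ of them equal $\sigma_x^2$. Therefore
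\[
\frac{z^2/2+R^2\sigma_x^2}{d}\le\cE(R)\le\frac{z^2/2+R^2\sigma_x^2}{d-k}.
\]
For $k=o(n)$ and fixed $R\sigma_x$, Theorem~\ref{thm:minimax}(a) gives $\cL(R)=1+\{z^2/4+R^2\sigma_x^2/2+o(1)\}/n$. This also holds for $k=0$. The design is favorable because it has many small eigenvalues, and the spikes play no role at this order.
\end{example}

\section{Conclusion}

Under interpolation, the weak directions of the design do the work of residuals. Their eigenvalues determine the least bias of a conservative variance estimator and the least length of an honest interval. The effective rank $\rho$ plays a part similar to that of the effective ranks in the prediction theory of \citet{bartlett}, although it concerns the inverse Gram matrix. Two questions remain open. When $\cE(R)$ is not small and $\rho$ is bounded, we have determined the worst-case length only up to a constant factor. All of our results also assume homoskedasticity, and we do not know their counterparts for unequal error variances.

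\newpage
\appendix
\begin{center}{\Large\textsc{Supplementary Material}}\end{center}

Sections~\ref{app:bias}, \ref{app:ci} and~\ref{app:minimax} prove the results of Sections~\ref{sec:bias}, \ref{sec:ci} and~\ref{sec:minimax}, in that order.

\section{Deferred proofs from Section~\ref{sec:bias}}\label{app:bias}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
(a) Let $\be_1,\dots,\be_n$ be orthonormal eigenvectors of $\bG$, and let $s_1,\dots,s_n$ be independent random signs, independent of $\beps$. Put
\[
\bmu=R(\tr\bG)^{-1/2}\sum_is_i\be_i,\qquad\bbeta=\bX^\dagger\bmu .
\]
For every choice of signs, $\bX\bbeta=\bmu$ and $\|\bbeta\|_2^2=\bmu^\top\bG\bmu=R^2$. The vector $\bmu+\beps$ has mean zero and covariance $(\sigma^2+R^2/\tr\bG)\bI_n$, so it satisfies Assumption~\ref{ass:gm} with zero signal. Hence $\E V(\bmu+\beps)\ge\sigma^2+R^2/\tr\bG$. The same inequality then holds conditionally on at least one choice of signs.

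(b) We have $\|\hbbeta\|_2^2=\by^\top\bG\by$, whose expectation is $\|\bbeta^*\|_2^2+\sigma^2\tr\bG$.

(c) Suppose $V$ is conservative and always attains equality. For every $\bmu\in\RR^n$ and every error law,
\begin{equation}\label{eq:sandwich}
0\le\E V(\bmu+\beps)-\sigma^2\le\bmu^\top\bG\bmu/\tr\bG ,
\end{equation}
where the case $\bmu=\bzero$ follows by letting $R\downarrow0$. In particular $\E V(\beps)=\sigma^2$.

Let $m$ be a finitely supported signed measure that annihilates all polynomials of degree at most two. Choose a finite set, other than $\{\bzero\}$, that contains its support and is invariant under signed permutations of the coordinates. The uniform law $P$ on this set is centered, and its covariance is a positive multiple of $\bI_n$. For small $\epsilon>0$, the measure $P+\epsilon m$ is a probability law with the same first two moments. Therefore $\int V\,dm=0$.

By linear algebra, $V$ agrees on each finite set with a polynomial of degree at most two. Applying this to sets containing a fixed set that determines such polynomials, we get $V(\by)=\by^\top\bM\by+\bl^\top\by+l_0$ everywhere, with $\bM$ symmetric. The identity $\E V(\beps)=\sigma^2$ gives $\tr\bM=1$ and $l_0=0$. Then \eqref{eq:sandwich} gives $\bl=\bzero$ and $\bM\preceq\bG/\tr\bG$. These two matrices have the same trace, so they are equal.
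\end{proof}

\section{Deferred proofs from Section~\ref{sec:ci}}\label{app:ci}

\subsection{Proof of Theorem~\ref{thm:center}}

\begin{proof}
Let $\chi(t;x,\bw)$ be the probability that $t\in\cC$ when the data are $(\htheta,\bw)=(x,\bw)$. Define
\[
\psi_M(x,\bw)=\frac1{2M}\int_{-M}^M\chi(t;t+x,\bw)\,dt .
\]
Along a sequence $M\to\infty$, these functions converge weak-$*$ in $L^\infty(\RR^{1+d})$ to some $\psi$ with values in $[0,1]$. Set $H(\bw)=\frac12\int\psi(x,\bw)\,dx$.

\textit{Step 1. Coverage.}
Fix $(\bbeta,\sigma)$, and let $f$ be the density of $\bw$. Shifting $\bbeta$ along $\bb$ gives the target any value $t$ without changing $f$. Averaging the coverage over $|t|\le M$ yields
\[
\iint\psi_M(x,\bw)\,\sigma^{-1}\varphi(x/\sigma)f(\bw)\,dx\,d\bw\ge1-\alpha ,
\]
and the inequality passes to $\psi$. Among functions of $x$ with values in $[0,1]$ and integral $2H(\bw)$, the indicator of $[-H(\bw),H(\bw)]$ has the largest Gaussian integral. Hence $\E\Psi\{H(\bw)/\sigma\}\ge1-\alpha$.

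\textit{Step 2. Length.}
Let $(\zeta,\bw)$ have the law of $(\htheta,\bw)$ when $\bbeta\sim\Pi$, and put $g(x,\bw)=\int\chi(t;x,\bw)\,dt$. Then $L:=\Len(\cC;\Pi,\sigma)=\sup_s\E g(s+\zeta,\bw)$. On the event $|\zeta|\le N$,
\[
\int_{-N}^N\psi_M(x,\bw)\,dx\le\frac1{2M}\int_{|x|\le M+N}g(x,\bw)\,dx
\le\frac1{2M}\int_{|s|\le M+2N}g(s+\zeta,\bw)\,ds .
\]
Consequently,
\[
\E\Big[1\{|\zeta|\le N\}\int_{-N}^N\psi_M(x,\bw)\,dx\Big]\le(1+2N/M)L .
\]
Since $\bw$ has a density, the left side integrates $\psi_M$ against a fixed integrable function. Let $M\to\infty$, and then let $N\to\infty$ by monotone convergence. This gives $2\E H(\bw)\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

We use a tangent-line bound. The weight $r$ will later allow us to restrict a Gaussian signal to a ball.

\begin{lemma}\label{lem:tangent}
For $x\in[0,\infty]$, $h\ge0$ and $r\in[0,1]$, with the convention $0\cdot\infty=0$,
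\[
\frac{\Psi(x)-\Psi(h)}{2\varphi(h)}\le r(x-h)+2(1-r).
\]
\end{lemma}

\begin{proof}
The left side is at most $x-h$ by concavity. It is also at most $\int_0^\infty e^{-hs-s^2/2}\,ds\le2$. Take a convex combination of the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The continuous function $\kappa\mapsto\cov(\bA_\kappa)$ vanishes up to $1+\min_j\gamma_j$ and then increases strictly to one. So $\kappa$ exists and is unique, and $\cC_{\bA_\kappa}$ is honest by Proposition~\ref{prop:cover}.

Rescale so that $\sigma=1$, and use coordinates in which $\bGamma$ is diagonal. Let $A_j=\{\kappa/(1+\gamma_j)-1\}_+$ and $H^*(\bw)=(\sum_jA_jw_j^2)^{1/2}$. Under $\Pi$, the $w_j$ are independent $\Normal(0,1+\gamma_j)$. Denote their joint density by $f_1$ and the expectation by $\E_1$. Since $A_j(1+\gamma_j)=(\kappa-1-\gamma_j)_+$, the last expression in \eqref{eq:exact} equals $2\E_1H^*$. By Theorem~\ref{thm:center}, it suffices to show $\E_1H\ge\E_1H^*$ whenever $[\htheta\pm H(\bw)]$ is honest.

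\textit{Step 1. A model in which coverage is tight.}
Let the noise variance be $\kappa$, and draw independent $\eta_j\sim\Normal\{0,(1+\gamma_j-\kappa)_+\}$. Because $\kappa>1$, this $\bfeta$ lies in the range of $\bGamma$, so it has the form $\bQ^\top\bX\bbeta$. Now the $w_j$ are independent with variances $\max(\kappa,1+\gamma_j)$. Denote their density by $f_0$ and the expectation by $\E_0$. Every coordinate with $A_j>0$ has variance $\kappa$. Honesty of $H$ and the choice of $\kappa$ therefore give
\begin{equation}\label{eq:tight}
\E_0\Psi(H/\sqrt\kappa)\ge1-\alpha=\E_0\Psi(H^*/\sqrt\kappa).
\end{equation}

\textit{Step 2. A change of measure.}
Whether or not $A_j$ vanishes,
\[
\frac{A_j}{\kappa}+\frac1{\max(\kappa,1+\gamma_j)}=\frac1{1+\gamma_j}.
\]
Thus $\varphi(H^*/\sqrt\kappa)f_0$ is a positive constant multiple of $f_1$.

\textit{Step 3. Conclusion.}
Let $r:\RR^d\to[0,1]$ be measurable. Apply Lemma~\ref{lem:tangent} with $x=H/\sqrt\kappa$ and $h=H^*/\sqrt\kappa$, multiply by $2\varphi(h)f_0$, and integrate. The left side is nonnegative by \eqref{eq:tight}. By Step~2,
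\begin{equation}\label{eq:key}
\E_1[rH]\ge\E_1[rH^*]-2\sqrt\kappa\,\E_1[1-r].
\end{equation}
Taking $r\equiv1$ proves the theorem.
\end{proof}

\section{Deferred proofs from Section~\ref{sec:minimax}}\label{app:minimax}

\subsection{Preliminaries}

We take $\sigma=1$ unless stated otherwise. For a vector $\bx$ with nonnegative entries, let $Z=\sum_jx_j(\xi_j^2-1)$. Then $\E Z^4=12\|\bx\|_2^4+48\sum_jx_j^4\le60\|\bx\|_2^4$, and so
\begin{equation}\label{eq:moments}
\E Z=0,\qquad\E Z^2=2\|\bx\|_2^2,\qquad\E|Z|^3\le C\|\bx\|_2^3 .
\end{equation}
Lemma~1 of \citet{laurent} gives, for $s>0$,
\begin{equation}\label{eq:lm}
\PP\big(Z>2\|\bx\|_2\sqrt s+2\|\bx\|_\infty s\big)\le e^{-s}.
\end{equation}

\begin{lemma}\label{lem:expand}
For every nonnegative random variable $S$ with finite third moment, and every $\ba\in\cS_d$ with $\omega=\|\ba\|_2^2$,
\begin{align}
\E\sqrt S&=1+\tfrac12\E(S-1)-\tfrac18\E(S-1)^2+O(\E|S-1|^3),\label{eq:sqrt}\\
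t(\ba)/z&=1+\tfrac14(z^2+1)\omega+O(\omega^{3/2}).\label{eq:t}
\end{align}
\end{lemma}

\begin{proof}
Let $g(x)$ be $\sqrt x$, or $\Psi(t\sqrt x)$ with $t\in[z,t_1]$. For all $x\ge0$, it differs from its quadratic Taylor polynomial at $1$ by at most $C|x-1|^3$. For $|x-1|\le1/2$ this is Taylor's theorem. Elsewhere $g$ and the polynomial are each $O(|x-1|^3)$. This proves \eqref{eq:sqrt}.

For $g(x)=\Psi(t\sqrt x)$ we have $g''(1)=-t\varphi(t)(t^2+1)/2$. Take $t=t(\ba)$ and $S=\sum_ja_j\xi_j^2$. By \eqref{eq:trange} and \eqref{eq:moments},
\[
\Psi(z)=\E g(S)=\Psi(t)-\tfrac12t\varphi(t)(t^2+1)\omega+O(\omega^{3/2}).
\]
Since $\Psi'$ is bounded below on $[z,t_1]$, we get $t-z=O(\omega)$. Expanding about $z$ then gives $2\varphi(z)(t-z)=\frac12z\varphi(z)(z^2+1)\omega+O(\omega^{3/2})$, which is \eqref{eq:t}.
\end{proof}

By Jensen's inequality and \eqref{eq:bessel}, for $\|\bbeta\|_2\le R$,
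\begin{equation}\label{eq:jensen}
\Len\{\cC(\ba);\bbeta,1\}\le2t(\ba)\big(1+R^2\max_j\lambda_ja_j\big)^{1/2}.
\end{equation}

For the lower bounds, let $\bgamma$ have nonnegative entries, with $\gamma_j=0$ whenever $\lambda_j=0$. Let $\Pi_{\bgamma}$ be the law of $\bbeta=\sum_{\lambda_j>0}\sqrt{\gamma_j}\,\xi_j\bX^\top\bq_j/\lambda_j$. Under this law,
\[
\eta_j=\sqrt{\gamma_j}\,\xi_j,\qquad\|\bbeta\|_2^2=\sum_{\lambda_j>0}\gamma_j\xi_j^2/\lambda_j .
\]
Write $\PP_1$ and $\E_1$ for the joint law of $(\bbeta,\bw)$ and its expectation. Put $r(\bw)=\PP_1(\|\bbeta\|_2\le R\mid\bw)$ and $\delta=\PP_1(\|\bbeta\|_2>R)=\E_1[1-r]$. For any honest $\cC$, the function $H$ of Theorem~\ref{thm:center} satisfies
\begin{equation}\label{eq:bayes}
\tfrac12\sup_{\|\bbeta\|_2\le R}\Len(\cC;\bbeta,1)\ge\E_1\big[1\{\|\bbeta\|_2\le R\}H(\bw)\big]=\E_1[rH].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:minimax}(b)}

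\begin{proof}
The weights $a_j=1/(\lambda_jT)$ have $\|\ba\|_2^2\le\max_ja_j=1/\rho$. The upper bound follows from \eqref{eq:t} and \eqref{eq:jensen}.

For the lower bound, fix $\epsilon\in(0,1]$ and take $\gamma_j=(1-\epsilon)R^2/T$ for every $j$. Then $\|\bbeta\|_2^2=(1-\epsilon)R^2\sum_ja_j\xi_j^2$. The inequalities of Markov and Chebyshev give
\[
\delta\le\min\{1-\epsilon,\ 2/(\rho\epsilon^2)\}.
\]
Under $\PP_1$ we have $\bw\sim\Normal(\bzero,\sigma_0^2\bI_d)$, where $\sigma_0^2=1+(1-\epsilon)R^2/T\ge(1-\epsilon)(1+R^2/T)$. This is also the law of $\bw$ at zero signal and noise level $\sigma_0$. So honesty gives $\E_1\Psi(H/\sigma_0)\ge\Psi(z)$. Lemma~\ref{lem:tangent} with $x=H/\sigma_0$ and $h=z$ yields
\[
\E_1[rH]\ge\sigma_0\{z-(z+2)\delta\}.
\]
Insert this in \eqref{eq:bayes}. The choice $1-\epsilon=z/(2z+4)$ gives the lower bound $c$ in \eqref{eq:rho}. The choice $\epsilon=\rho^{-1/3}$ gives the lower bound $1-C\rho^{-1/3}$.
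\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}(a)}

\begin{proof}
Write $\cE=\cE(R)$ and $\cL=\cL(R)$. Steps 1--4 assume $\cE\le1$ and prove
\begin{equation}\label{eq:small}
\cL=1+\cE/2+O(\cE^{5/4}).
\end{equation}
Step 5 treats the remaining range.

\textit{Step 1. The upper bound.}
Let $\ba$ solve \eqref{eq:E} and let $\|\bbeta\|_2\le R$. Put $\omega=\|\ba\|_2^2$, $B=\sum_ja_j\eta_j^2$ and $S=\sum_ja_j\xi_j^2$. By \eqref{eq:bessel}, $z^2\omega/2+B\le\cE$. Writing $\bw=\bfeta+\bxi$, we have $\hsigma_{\ba}^2=S+B+2\sum_ja_j\eta_j\xi_j$. The symmetry $\bxi\mapsto-\bxi$ and concavity of the square root give $\E\hsigma_{\ba}\le\E\sqrt{S+B}$. By \eqref{eq:moments} and \eqref{eq:sqrt}, the latter is $1+B/2-\omega/4+O(\cE^{3/2})$. Multiplying by \eqref{eq:t},
\[
\frac{t(\ba)\,\E\hsigma_{\ba}}z\le1+\frac{z^2\omega}4+\frac B2+C\cE^{3/2}\le1+\frac\cE2+C\cE^{3/2}.
\]

\textit{Step 2. The dual program.}
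For $\bgamma$ with nonnegative entries, let
\[
e(\bgamma)=\min_{\ba\in\cS_d}\big\{\tfrac12z^2\|\ba\|_2^2+\langle\ba,\bgamma\rangle\big\}.
\]
By the first-order conditions, the minimizer is $a_j=(\ell-\gamma_j)_+/z^2$, where $\ell=\ell(\bgamma)>0$ satisfies
\begin{equation}\label{eq:level}
\sum_j(\ell-\gamma_j)_+=z^2,\qquad\ell=z^2\|\ba\|_2^2+\langle\ba,\bgamma\rangle\le2e(\bgamma).
\end{equation}
We have $\max_j\lambda_ja_j=\max_{\bx\in\cS_d}\sum_j\lambda_jx_ja_j$. By the minimax theorem, some $\bx\in\cS_d$ satisfies $e(\bgamma)=\cE$ with $\gamma_j=R^2\lambda_jx_j$. Replacing each $\gamma_j$ by $\min(\gamma_j,\ell)$ changes neither the minimizer nor the value. We may therefore fix $\bgamma$ with
\[
e(\bgamma)=\cE,\qquad0\le\gamma_j\le\min(2\cE,\ R^2\lambda_jx_j).
\]

\textit{Step 3. A signal that stays in the ball.}
Let $J=\{j:x_j>\cE^{3/4}\}$, so that $|J|\le\cE^{-3/4}$. Define
\[
\gamma_j'=(1-\cE^{1/4})\,\gamma_j\,1\{j\notin J\}.
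\]
Let $\ba'$ be the minimizer for $e(\bgamma')$, and let $\ell'=\ell(\bgamma')$. Since $e(\bgamma')\le\cE$, \eqref{eq:level} gives $\ell'\le2\cE$ and $a_j'\le2\cE/z^2$. Hence
\begin{equation}\label{eq:loss}
\cE-e(\bgamma')\le\langle\ba',\bgamma-\bgamma'\rangle\le2\cE^{5/4}+4|J|\cE^2/z^2\le C\cE^{5/4}.
\end{equation}
Under $\Pi_{\bgamma'}$, the event $\|\bbeta\|_2>R$ implies $\sum_{j\notin J}x_j(\xi_j^2-1)>\cE^{1/4}$. Both $\sum_{j\notin J}x_j^2$ and the largest $x_j$ with $j\notin J$ are at most $\cE^{3/4}$. So \eqref{eq:lm} with $s=\cE^{-1/4}/16$ gives
\begin{equation}\label{eq:delta}
\delta\le\exp(-\cE^{-1/4}/16)\le C\cE^3 .
\end{equation}

\textit{Step 4. The lower bound.}
Apply Theorem~\ref{thm:exact} to $\Pi_{\bgamma'}$, obtaining $\kappa$, $\bA_\kappa$ and the half-length $H^*$. The matrix $\bA_\kappa$ is diagonal and calibrated. Thus $\bA_\kappa=t(\ba)^2\diag(\ba)$ for some $\ba\in\cS_d$, and $z^2\le\tr\bA_\kappa\le t_1^2$.

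We first bound $\kappa$. Write $\kappa-1=M\ell'$. If $M\ge1$, then $\gamma_j'\le2$ and \eqref{eq:level} give
\[
t_1^2\ge\tr\bA_\kappa=\sum_j\frac{(M\ell'-\gamma_j')_+}{1+\gamma_j'}\ge\frac M3\sum_j(\ell'-\gamma_j')_+=\frac{Mz^2}3 .
\]
In all cases, then, $\kappa-1\le C\cE$. It follows that $\omega:=\|\ba\|_2^2\le\max_ja_j\le(\kappa-1)/z^2\le C\cE$.

Under $\PP_1$, the half-length $H^*$ has the law of $t(\ba)\sqrt S$, where now $S=\sum_ja_j(1+\gamma_j')\xi_j^2$. Put $B=\langle\ba,\bgamma'\rangle\le2\cE$. By \eqref{eq:moments},
\[
\E(S-1)=B,\qquad\E(S-1)^2=2\omega+O(\cE^2),\qquad\E|S-1|^3=O(\cE^{3/2}).
\]
Lemma~\ref{lem:expand}, the definition of $e$, and \eqref{eq:loss} give
\[
\frac{\E_1H^*}z=1+\frac12\Big(\frac{z^2\omega}2+B\Big)+O(\cE^{3/2})
\ge1+\frac{e(\bgamma')}2-C\cE^{3/2}\ge1+\frac\cE2-C\cE^{5/4}.
\]
Both $\kappa$ and $\E_1H^{*2}$ are at most $C$. By \eqref{eq:key}, the Cauchy--Schwarz inequality and \eqref{eq:delta},
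\[
\E_1[rH]\ge\E_1H^*-(\delta\,\E_1H^{*2})^{1/2}-2\sqrt\kappa\,\delta\ge\E_1H^*-C\cE^{3/2}.
\]
Together with \eqref{eq:bayes} and Step~1, this proves \eqref{eq:small}.

\textit{Step 5. All values of $\cE$.}
If $\cE>1$, then \eqref{eq:trange} and \eqref{eq:jensen} give $\cL^2\le C\cE$. With \eqref{eq:small}, this proves every inequality in \eqref{eq:main} except $\cL^2-1\ge c\cE$.

By \eqref{eq:small}, there is $\epsilon_0\in(0,1]$, depending only on $\alpha$, such that $\cL^2-1\ge\cE/2$ whenever $\cE\le\epsilon_0$. Suppose $\cE(R)>\epsilon_0$. We claim that $\cL(R)^2-1\ge c$. Note that $\cE(\cdot)$ is continuous and $\cL(\cdot)$ is nondecreasing.
\begin{itemize}
\item If $\cE(0)=z^2/(2d)\le\epsilon_0$, choose $R'\le R$ with $\cE(R')=\epsilon_0$. Then $\cL(R)^2-1\ge\epsilon_0/2$.
\item Otherwise $d<z^2/(2\epsilon_0)$. Theorem~\ref{thm:exact} with $\bOmega=\bzero$ gives $z\cL(0)=\E H^*$, where $H^*=t_d\|\bxi\|_2/\sqrt d$. Strict concavity gives $\Psi(\E H^*)>\E\Psi(H^*)=\Psi(z)$. So $\cL(0)>1$ for each of the finitely many possible $d$.
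\end{itemize}
This proves the claim.

If $\lambda_1=0$, then $\cE\le z^2/2$, and the claim suffices. If $\lambda_1>0$, the weights in part (b) give $\cE\le z^2/2+R^2/T$. By \eqref{eq:rho} and the claim, $\cE\le C\cL^2\le C(\cL^2-1)$, with a larger constant in the last step.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adapt}}

\begin{proof}
(a) If $\cE(R)\le z^2/(2\nu)$, the minimizer in \eqref{eq:E} has squared norm at most $1/\nu$. It is therefore feasible in the definition of $\ba$, and $R^2\max_j\lambda_ja_j\le\cE(R)\le z^2/(2\nu)$. Apply \eqref{eq:t} and \eqref{eq:jensen}.

(b) Let $H$ be given by Theorem~\ref{thm:center}, and define
\[
D(x)=x-z-\frac{\Psi(x)-\Psi(z)}{2\varphi(z)},\qquad x\ge0 .
\]
This function is convex and nonnegative, and vanishes only at $z$. Hence $D(x)\ge c$ when $|x-z|\ge z/8$. For $\|\bbeta\|_2\le R\sigma$, honesty gives $\E D(H/\sigma)\le\E H/\sigma-z\le z\Exc(\cC;R)$. Thus
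\begin{equation}\label{eq:conc}
\PP_{\bbeta,\sigma}\big(|H/\sigma-z|\ge z/8\big)\le C\Exc(\cC;R).
\end{equation}

Let $F=\{H<9z/8\}$, and let $\PP_0$ denote the law at zero signal and noise variance $2$. On $F$ we have $H/\sqrt2<7z/8$, so $\PP_0(F)\le C\Exc(\cC;0)$.

Let $\PP_1$ correspond to unit noise and $\Pi_{\bgamma}$ with $\gamma_j=1\{j>k\}$. Markov's inequality gives $\PP_1(\|\bbeta\|_2>R_k)\le1/4$. By \eqref{eq:conc}, $\PP_1(F)\ge3/4-C\Exc(\cC;R_k)$.

The two laws of $\bw$ differ only in the first $k$ coordinates, which have variance $1$ under $\PP_1$ and $2$ under $\PP_0$. Their density ratio is at most $2^{k/2}$, so $\PP_1(F)\le2^{k/2}\PP_0(F)$. Combining the three bounds proves the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:noshift}}

\begin{proof}
Let $g_1,\dots,g_n$ be the eigenvalues of $\bG/\tr\bG$. As in Proposition~\ref{prop:cover}, $\hsigma^2_{\nrm}$ is stochastically at least $S=\sum_ig_i\xi_i^2$. For $x>0$,
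\[
\PP(S\le x)\le e^{1/2}\,\E e^{-S/(2x)}=e^{1/2}\prod_i(1+g_i/x)^{-1/2}\le(ex)^{1/2}.
\]
Take $x=\alpha^2/(4e)$ and $t=\Psi^{-1}(1-\alpha/2)/\sqrt x$. By a union bound, $[\htheta\pm t\hsigma_{\nrm}]$ is honest. Its length is bounded by Jensen's inequality and Theorem~\ref{thm:bias}(b).

For the lower bound, let $\epsilon=(1-\alpha)/3$. Draw $\bmu\sim\Normal(\bzero,\epsilon R^2\bI_n/\tr\bG)$ and set $\bbeta=\bX^\dagger\bmu$. Markov's inequality gives $\PP(\|\bbeta\|_2>R)\le\epsilon$. Marginally, $\by\sim\Normal(\bzero,\sigma_0^2\bI_n)$ with $\sigma_0^2=1+\epsilon R^2/\tr\bG$.

For $|s|\le\epsilon\sigma_0$, this law is within total variation distance $\epsilon$ of the law at $(s\bb,\sigma_0)$, whose target is $s$. Honesty gives $\PP(s\in\cC)\ge2\epsilon$. Hence $Y=|\cC\cap[-\epsilon\sigma_0,\epsilon\sigma_0]|$ satisfies $\E Y\ge4\epsilon^2\sigma_0$ and $Y\le2\epsilon\sigma_0$. Therefore
\[
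\sup_{\|\bbeta\|_2\le R}\E_{\bbeta,1}|\cC|\ge\E\big[Y1\{\|\bbeta\|_2\le R\}\big]\ge2\epsilon^2\sigma_0\ge c(1+R^2/\tr\bG)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nongauss}}

\begin{proof}
Put $\bM=\bQ\diag(\ba)\bQ^\top$, $\bmu=\bX\bbeta$ and $B=\bmu^\top\bM\bmu$. Then $\E\hsigma_{\ba}^2=1+B$, and the length bound follows from \eqref{eq:bessel} and Jensen's inequality.

Since $K\ge1$, independence gives
\[
\Var(\beps^\top\bM\beps)=\sum_iM_{ii}^2\Var(\varepsilon_i^2)+2\sum_{i\ne j}M_{ij}^2\le2K\|\ba\|_2^2 .
\]
Also $\Var(2\bmu^\top\bM\beps)\le4\|\ba\|_2B$. With $x=\|\ba\|_2^{1/2}\le1$, Chebyshev's inequality yields
\[
\PP(\hsigma_{\ba}^2<1-x)\le\frac{4K\|\ba\|_2^2+8\|\ba\|_2B}{(x+B)^2}\le4Kx^2+2x .
\]
The Berry--Esseen theorem and concavity of $\Psi$ give
\[
\PP\big(|\bu^\top\beps|\le z\sqrt{1-x}\big)\ge\Psi(z\sqrt{1-x})-CK\|\bu\|_\infty\ge1-\alpha-x-CK\|\bu\|_\infty .
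\]
Since $t(\ba)\ge z$, the last two displays imply the coverage bound.
\end{proof}

\end{document}
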